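\documentclass[a4paper,11pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\Sy}{\mathfrak{S}}
\newcommand{\St}{\mathrm{St}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\begin{center}
{\bf\Large The vertices of simple modules for the symmetric groups\\
\smallskip labelled by partitions with few parts}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
For every $r$ and all but finitely many primes $p$, we determine the vertices of almost all simple modules $D^\lambda$ of the symmetric groups in characteristic $p$ for which $\lambda$ has $r$ parts. They are Sylow subgroups of explicit Young subgroups. For every $p>r$, and every $\lambda$ that is a regular weight of $\mathrm{GL}_r$, the vertices of $D^\lambda$ are the defect groups of its block. We also prove a lower bound and a recursion that hold in every characteristic.
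\end{abstract}

\section{Introduction and result}

Let $F$ be an algebraically closed field of characteristic $p>0$, and let $D^\lambda$ be the simple $F\Sy_n$-module labelled by the $p$-regular partition $\lambda$. Write $P_m$ for a Sylow $p$-subgroup of $\Sy_m$. If $\lambda$ has $p$-weight $w$, then its block has defect group $P_{pw}$. For $w<p$ this group is abelian, and is a vertex of $D^\lambda$ by Kn\"orr's theorem \cite{Kn}.

For larger weights, vertices have been found in small degrees \cite{DKZ} and for special families. These include the natural module \cite{MZ,DM}, the other hook partitions \cite{DG}, the completely splittable modules and certain two-part partitions \cite{Da,DE}, the basic spin module \cite{DK}, and the simple Specht modules \cite{He,DL}. Together they account for a vanishing proportion of the partitions with three parts. The aim of this paper is to treat a typical partition with any given number of parts.

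Fix $r\geq2$, and put $\delta:=(r-1,\ldots,1,0)$. We regard a partition $\lambda$ with at most $r$ parts as an $r$-tuple. The entries of $\lambda+\delta$, reduced modulo $p$, are called the \emph{residues} of $\lambda$. We say that $\lambda$ is \emph{$C$-spaced} if $\lambda_r\geq C$ and $\lambda_i-\lambda_{i+1}\geq C$ for $i<r$.

We call $p$ \emph{large for $r$} if $p>r$ and Lusztig's character formula holds for the restricted weights of $\mathrm{SL}_r(F)$. All but finitely many primes are large for $r$, by \cite{AJS}. For $r\leq4$ every $p>r$ is large (cf.\ \cite[Sec.~4]{DNP}).

\begin{thm}\label{thm:main}
For every prime $p$ and every $r\geq 2$ there is a constant $C=C(p,r)$ with the following property. Let $\lambda$ be a $p$-regular partition of $n$ with at most $r$ parts and of weight $w$, and let $Q$ be a vertex of $D^\lambda$.
\begin{enumerate}
\item[(i)] If $r<p$ and the residues of $\lambda$ are pairwise distinct, then $Q$ is conjugate to $P_{pw}$.
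\item[(ii)] Suppose that $\lambda$ is $C$-spaced and that its residues are not all equal. Then $P_{n-C}$ is a quotient of a subgroup of $Q$. If $p$ is large for $r$, then $Q$ is conjugate to $P_{pw}$.
\item[(iii)] Suppose that all residues of $\lambda$ equal $d\in\{0,\ldots,p-1\}$, so that $\lambda=(p-1)\delta+(d^r)+p\mu$ for a partition $\mu$ of $w$. If $\mu$ is $p$-regular and a Sylow $p$-subgroup of the Young subgroup $\Sy_\alpha\leq\Sy_w$ is a vertex of $D^\mu$, then $Q$ is conjugate to a Sylow $p$-subgroup of $\Sy_{p\alpha}$.
\end{enumerate}
\end{thm}

Given $\lambda$, let $s\geq0$ be maximal such that the entries of $\lambda+\delta$ are all congruent modulo $p^s$. Write
\[
\lambda+\delta=p^s(\mu+\delta)+(d^r),\qquad d=\sum_{j=0}^{s-1}d_jp^j,\quad 0\leq d_j<p.
\]
Let $w'$ be the weight of $\mu$, and $c'$ the size of its $p$-core.

\begin{cor}\label{cor:main}
Let $p$ be large for $r$. If $\mu$ is $C$-spaced or has pairwise distinct residues, then $D^\lambda$ has vertex
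\[
P_{p^{s+1}w'}\times(P_{p^s})^{c'}\times\prod_{j=1}^{s-1}(P_{p^j})^{(p-1)\binom r2+rd_j},
\]
where the factors have disjoint supports. The proportion of partitions of $n$ with $r$ parts to which this applies tends to $1$ as $n\to\infty$.
\end{cor}

\begin{proof}
Apply (i) or (ii) to $\mu$, and then apply (iii) $s$ times. For the last assertion fix $S$. Varying $\lambda_2$ with $\lambda_3,\ldots,\lambda_r$ fixed shows that $s\geq S$ for a proportion of at most $p^{-S}+O(1/n)$ of the partitions. If $s<S$ and $\mu$ is not $C$-spaced, then $\lambda$ is not $p^S(C+1)$-spaced, which happens for a proportion $O(1/n)$. Now let $S\to\infty$.
\end{proof}

\begin{rem}
(a) For odd $p$, the simple constituents of the restriction of $D^\lambda$ to $\mathfrak A_n$ have the same vertices as $D^\lambda$, up to conjugacy in $\Sy_n$. So the results carry over to the alternating groups.

\medskip
(b) We use no information on the dimension or Brauer character of $D^\lambda$. Lusztig's formula enters only to verify the non-vanishing condition \eqref{eq:ext} below, which concerns finitely many modules for the first Frobenius kernel of $\mathrm{GL}_r$. The last assertion of (ii) holds in any characteristic in which \eqref{eq:ext} does. We have not proved \eqref{eq:ext} for all primes, and we do not determine the vertex of $D^\lambda$ for arbitrary $\lambda$.
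\end{rem}

\begin{rem}\label{rem:strategy}
(a) As in \cite{MZ,DM}, we first find a large subgroup of $P_{pw}$ inside $Q$, and then exclude the few proper subgroups of $P_{pw}$ that contain it. For the exclusion we construct homomorphisms $\End_{FH}(D^\lambda)\to F$ that take relative traces to multiples of binomial coefficients.

In case (i) the homomorphism comes from a one-dimensional top cohomology group. The induction used there resembles that for top $\Ext$-groups of Weyl modules in \cite{Pa}.

In case (ii) we use Brauer quotients, as Wildon \cite{Wi} did for Specht modules. Schur--Weyl duality turns them into Frobenius twists. The main point is Proposition \ref{prop:scalar}: endomorphisms have to commute with the first Friedlander--Suslin class \cite{FS}, and this forces them to act on certain Brauer quotients as scalars.

\medskip
(b) Section \ref{sec:prel} contains the preparations. Part (i) is proved in Section \ref{sec:reg}, part (ii) in Sections \ref{sec:low} and \ref{sec:exact}, and part (iii) in Section \ref{sec:st}. The appendix, Section \ref{sec:app}, verifies \eqref{eq:ext} for large primes.
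\end{rem}

\section{Sylow subgroups, tilting modules and Brauer quotients}\label{sec:prel}

\begin{rem}\label{rem:sym}
(a) Throughout, $\rho$ is the $p$-core of $\lambda$ and $c:=|\rho|$, so that $n=c+pw$. Let $\Omega_0:=\{1,\ldots,c\}$. We divide the other letters into $w$ consecutive \emph{cells} of size $p$, and fix a $p$-cycle on each cell. The cycles on the last $m$ cells generate a group $E_m$. Sylow subgroups on unions of cells are chosen to contain these cycles and to permute them.

Let $e_v$ be the block idempotent of $F\Sy_{c+pv}$ with core $\rho$. It has defect group $P_{pv}$, and the Brauer homomorphism for $E_m$ maps $e_w$ to $e_{w-m}$ (cf.\ \cite{Br,Wi}).

\medskip
(b) Put $D:=D^\lambda$ and $A:=\End_F(D)$. For $H\leq K\leq\Sy_n$ we have the fixed point algebra $A^H$ and the ideal $A_H^K:=\Tr_H^K(A^H)$ of $A^K$; see \cite{Th}. The Brauer quotient of a module $M$ at a $p$-group $P$ is $M(P):=M^P/\sum_{R<P}\Tr_R^P(M^R)$. By Mackey's formula:
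\begin{equation}\label{eq:zero}
\text{if $P\leq K$ lies in no $K$-conjugate of $H$, then $A_H^K$ annihilates $D(P)$.}
\end{equation}

(c) The group $P_{pw}$ acts on a forest of $p$-ary trees whose leaves are the $pw$ letters it moves. We call the set of leaves below a node a \emph{branch}. If a non-trivial subgroup of $P_{pw}$ is transitive on its support, then this support is a branch. Indeed, the subgroup permutes cyclically the $p$ maximal subbranches of the smallest branch containing its support, so it moves all their letters.
\end{rem}

\begin{lemma}\label{lem:sylow}
Let $u\leq w$ be a power of $p$, and let $Q<P_{pw}$ be a proper subgroup containing an $\Sy_n$-conjugate $Y$ of $P_{pu}\times P_{p(w-u)}$. Then $Q$ lies in a conjugate of $\Sy_{pb}\times\Sy_{p(w-b)}$, for some $b\leq w/2$ with $p\mid\binom wb$.
\end{lemma}

\begin{proof}
Since $Y\neq P_{pw}$, the power $u$ does not occur in the $p$-adic expansion of $w$. Let $q$ be the least power above $u$ that does occur. The orbits of $Y$ are branches. Comparing orbit lengths from the largest downwards, we see that all orbits of $P_{pw}$ are orbits of $Y$, except for one of length $pq$. That one contains a $Y$-orbit of length $q$.

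So $Q$ contains the full Sylow subgroup on every other orbit, and on one of the $p$ branches of size $q$ in the exceptional orbit. If $Q$ permuted these $p$ branches transitively, it would equal $P_{pw}$. Hence it stabilises each of them, and $b:=q/p$ is as required, by Lucas' theorem.
\end{proof}

\begin{rem}\label{rem:tilt}
(a) Let $G:=\mathrm{GL}_r(F)$, with natural module $V$ and Frobenius kernels $G_k$. All $G$-modules are rational and finite-dimensional. We write $U^{[k]}$ for the $k$-th Frobenius twist of $U$, and put $\bar V:=V^{[1]}$. Let $T(\kappa)$ be the indecomposable tilting module of highest weight $\kappa$, let $\St_k:=T((p^k-1)\delta)$, and let $\St:=\St_1$.

We use the following facts from \cite[II.10, II.E]{Ja}. Tensor products of tilting modules are tilting, and there are no extensions between tilting modules. The functor $U\mapsto\St\otimes U^{[1]}$ is an equivalence from the category of $G$-modules onto a sum of blocks, and takes $T(\kappa)$ to $T((p-1)\delta+p\kappa)$. Finally, $T(\kappa)$ is $G_k$-injective if and only if $\kappa_i-\kappa_{i+1}\geq p^k-1$ for all $i<r$.

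A $G_k$-injective tilting module will be called \emph{$k$-deep}. By consideration of highest weights, it is a direct summand of $\St_k\otimes T$ for some tilting module $T$. We call it \emph{$k$-ample} if, in addition, it is homogeneous and all coordinates of all its weights are at least $k$.

\medskip
(b) For an indecomposable $G$-module $N$, let $m_N(Z)$ be the quotient of $\Hom_G(N,Z)$ by the subspace of maps that are not split injective. This is an additive functor of $Z$, and its dimension is the multiplicity of $N$ as a direct summand of $Z$. Put $m_\lambda:=m_{T(\lambda)}$.

By Schur--Weyl duality, $F\Sy_a\to\End_G(V^{\otimes a})$ is surjective, and the indecomposable summands of $V^{\otimes a}$ are the $T(\kappa)$ for the $p$-regular partitions $\kappa$ of $a$ with at most $r$ parts. Moreover,
\[
D=m_\lambda(V^{\otimes n});
\]
see \cite{Do,Er}. Let $\add V^{\otimes a}$ be the class of summands of direct sums of copies of $V^{\otimes a}$. It contains every $1$-deep polynomial module of degree $a$. Each $x\in A^{\Sy_a}$ extends uniquely to a natural endomorphism of the functor $T\mapsto m_\lambda(T\otimes V^{\otimes(n-a)})$ on $\add V^{\otimes a}$. The same applies to several tensor factors at once.
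\end{rem}

\begin{lemma}\label{lem:deep}
\begin{enumerate}
\item[(i)] Let $T$ be $k$-deep, and suppose that all weights $\nu$ of $W$ satisfy $|\nu_i-\nu_j|\leq p^k$. Then $T\otimes W$ is $k$-deep. In particular, tensoring with $T$ splits short exact sequences of such modules $W$.
\item[(ii)] If $T$ is $1$-deep and $U$ is $k$-deep, where $k\geq0$, then $T\otimes U^{[1]}$ is $(k+1)$-deep.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i) it suffices to take $T=\St_k$. Then $T\otimes W$ is induced from a module for a Borel subgroup whose weights $\nu$ satisfy $\nu_i-\nu_{i+1}\geq-1$. The line bundles of such weights have no higher cohomology, by \cite[II.4.5, II.5.4]{Ja}. So $T\otimes W$ has a good filtration, and the same argument applies to its dual. It is $G_k$-injective because $T$ is. For (ii) it suffices to take $T=\St$, and Remark \ref{rem:tilt} applies.
\end{proof}

\begin{lemma}\label{lem:brauer}
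Let $T$ be $k$-deep, and let $1\leq l_1,\ldots,l_m\leq k$. Then $m_\lambda(T\otimes-)$ is exact on the $G^m$-subquotients of $Z:=\bigotimes_iV^{\otimes p^{l_i}}$. The Brauer quotient of $m_\lambda(T\otimes Z)$ at $\prod_iP_{p^{l_i}}$ is $m_\lambda(T\otimes\bigotimes_iV^{[l_i]})$, and it may be formed one factor at a time.
\end{lemma}

\begin{proof}
A simple subquotient is an outer tensor product, so its tensor product with $T$ is tilting, by repeated use of Lemma \ref{lem:deep}(i). The same then holds for all subquotients, and all the sequences in question split. Hence the functor commutes with taking fixed points and images of traces. Finally, $v\mapsto v^{\otimes p^l}$ identifies $V^{[l]}$ with the Brauer quotient of $V^{\otimes p^l}$ at $P_{p^l}$.
\end{proof}

\section{The case of distinct residues}\label{sec:reg}

In this section $r<p$, so $p$ is odd, and the residues of $\lambda$ are pairwise distinct.

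\begin{rem}\label{rem:tate}
(a) Let $\hat X$ be the minimal complete projective resolution of the trivial $F\Sy_p$-module. It has period $2p-2$, and $\hat H^j(\Sy_p,F)$ is $F$ for $j\equiv0,-1$ modulo $2p-2$, and zero otherwise. The differentials $\hat X_{p-1}\to\hat X_{p-2}$ and $\hat X_{1-p}\to\hat X_{-p}$ map the projective cover of the sign module onto its socle. Let $X$ be the part of $\hat X$ in degrees $1-p,\ldots,p-2$.

In this section all modules $M$ are annihilated by the antisymmetrisers on $p$ letters. Subquotients of Specht modules $S^\mu$ with at most $r$ parts have this property. For such an $F\Sy_p$-module, the two differentials above induce zero on $\Hom_{\Sy_p}(\hat X,M)$. So $\Hom_{\Sy_p}(X,M)$ is a natural direct summand of this complex, and computes $\hat H^j(\Sy_p,M)$ for $1-p\leq j\leq p-2$.

For an $F\Sy_{c+pv}$-module $M$ we put
\[
K^j(M):=H^j\bigl(\Hom_{\Sy_c\times\Sy_p^v}(S^\rho\boxtimes X^{\boxtimes v},M)\bigr).
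\]
Short exact sequences give long exact sequences, since $S^\rho$ is projective. If $M$ lies in a block with core different from $\rho$, then $K^*(M)=0$. This follows by induction on $v$, because Tate cohomology with respect to the last cell preserves cores, by Remark \ref{rem:sym}(a).

\medskip
(b) Let $\mu$ have at most $r$ parts, core $\rho$ and weight $v$. With $\beta:=\mu+\delta$, put
\[
\ell(\mu):=\sum_{i<j}\lfloor(\beta_i-\beta_j)/p\rfloor,\qquad t(\mu):=(r-1)v-\ell(\mu).
\]
Suppose that $\nu$ arises from $\mu$ by replacing $\beta_i$ with $\beta_i-p$. This removes a rim $p$-hook, whose leg length $l$ is the number of entries between $\beta_i-p$ and $\beta_i$. The summands of $\ell$ involving the $i-1$ larger entries rise by one. Those involving the $r-i-l$ entries below $\beta_i-p$ fall by one. Hence
\begin{equation}\label{eq:t}
t(\nu)+l=t(\mu)-2(i-1).
\end{equation}
\end{rem}

\begin{lemma}\label{lem:top}
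We have $K^j(D^\lambda)=0$ for $j>t(\lambda)$, and $\dim K^{t(\lambda)}(D^\lambda)=1$.
\end{lemma}

\begin{proof}
We first prove the corresponding assertion for $S^\mu$, by induction on the weight $v$. The case $v=0$ is clear. By \cite{JP}, the restriction of $S^\mu$ to $\Sy_{c+p(v-1)}\times\Sy_p$ is filtered by the modules $S^\nu\boxtimes S^{\mu/\nu}$. Only those $\nu$ with core $\rho$ contribute, and for these $\mu/\nu$ has one node of each content modulo $p$. If $\mu/\nu$ is disconnected, then $S^{\mu/\nu}$ is induced from a proper Young subgroup, and so is projective.

Otherwise $\mu/\nu$ is a rim hook, with row lengths $\alpha=(\alpha_0,\ldots,\alpha_l)$ say. The chain complex of the corresponding rank-selected Boolean lattice gives an exact sequence
\[
0\to S^{\mu/\nu}\to M^\alpha\to\cdots\to M^{(p)}=F\to0;
\]
see \cite[Sec.~3.4]{Wa}. Its $l$ middle terms are projective. So the Tate cohomology of $S^{\mu/\nu}$, in our range of degrees, is $F$ in degrees $l-1$ and $l$, and zero elsewhere.

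Since $v>0$ and the residues are distinct, $\beta_1$ can be replaced by $\beta_1-p$. By \eqref{eq:t}, the corresponding factor has one-dimensional top cohomology in degree $t(\mu)$, and all other factors have cohomology in degrees at most $t(\mu)-2$. This proves the assertion for $S^\mu$.

Let $D^\mu$ be a composition factor of the radical of $S^\lambda$. Then the Weyl module of highest weight $\lambda$ occurs in a Weyl filtration of $T(\mu)$ \cite{Do,Er}. Strong linkage \cite[II.6]{Ja} gives $\ell(\lambda)<\ell(\mu)$, that is, $t(\mu)<t(\lambda)$. By induction on $t$, the radical has no cohomology in degrees $j\geq t(\lambda)$. So $K^j(S^\lambda)\cong K^j(D^\lambda)$ in these degrees.
\end{proof}

\begin{prop}
The group $P_{pw}$ is a vertex of $D$.
\end{prop}

\begin{proof}
We may suppose that $w>0$. Let $Y:=\Sy_c\times\Sy_p^w$. The action on $K^{t(\lambda)}(D)$ gives a homomorphism $\omega:A^Y\to F$. It is invariant under the group $\Sy_w$ permuting the cells, since this group also acts on the complex.

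Moreover, $\omega$ vanishes on traces from any Young subgroup of $Y$ that does not contain all factors $\Sy_p$. Indeed, such a trace is a trace from the product of the other factors of $Y$. It is therefore null-homotopic on $\Hom_{\Sy_p}(\hat X,D)$, by a homotopy commuting with those factors, and hence also on the summand $\Hom_{\Sy_p}(X,D)$.

Now apply Mackey's formula to $\Tr_H^{\Sy_n}(x)$. For $H=\Sy_{p(w-1)}$, every term is annihilated by $\omega$. For $H=\Sy_{pb}\times\Sy_{p(w-b)}$, only $\binom wb$ terms can survive, and they are conjugate under $\Sy_w$. So $D$ is not relatively $H$-projective in the first case, nor in the second case when $p\mid\binom wb$.

We finish by induction on $n$. Discard the zero parts of $\lambda$, which keeps the residues distinct. Since $r<p$, there is an entry $\beta_i$ of $\lambda+\delta$ such that no entry is congruent to $\beta_i-1$. Removing the last node of row $i$ gives a partition $\lambda^-$ with distinct residues and of weight at least $w-1$. This node is the only removable node of its content modulo $p$, and no addable node of that content lies above it. So $D^{\lambda^-}$ is a direct summand of the restriction of $D$, by Kleshchev's branching rule \cite[Sec.~11.2]{Kl}.

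Thus a vertex $Q\leq P_{pw}$ of $D$ contains a conjugate of $P_{p(w-1)}$, and contains it properly by the above. This conjugate fixes one cell pointwise. If $Q$ moves that cell to another one, then $Q$ contains the $p$-cycle on it. If not, then $Q=P_p\times P_{p(w-1)}$. In both cases Lemma \ref{lem:sylow} with $u=1$ shows that $Q=P_{pw}$.
\end{proof}

This proves Theorem \ref{thm:main}(i).

\section{The case of at least two residues: a lower bound}\label{sec:low}

In this section and the next, the residues of $\lambda$ are not all equal, and $\lambda$ is sufficiently spaced. The bounds implicit in the word `sufficiently' depend only on $p$ and $r$, and on any parameters named in the statement. Note that there are only finitely many possibilities for $\rho$.

We write $\soc$ for the socle over $G_1$. We represent the finitely many simple $G_1$-modules by the simple $G$-modules whose highest weights are $p$-restricted partitions.

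\begin{lemma}\label{lem:factor}
We have $\soc T(\lambda)=L\otimes N^{[1]}$, where $L$ is simple over $G_1$ and $N$ is indecomposable. Define the functor $h$ by $(hZ)^{[1]}=\Hom_{G_1}(L,Z)$. Then:
\begin{enumerate}
\item[(i)] $m_\lambda(T)\cong m_N(hT)$, naturally for $1$-deep $T$.
\item[(ii)] $\Hom_G(T,T')\to\Hom_G(hT,hT')$ is surjective for sufficiently deep $T$ and $T'$.
\item[(iii)] Given $k$, the module $hT$ is $k$-ample whenever $T$ is sufficiently ample. In particular this applies to $N=hT(\lambda)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $T=T(\kappa)$ be $1$-deep. Write $\kappa=\kappa^0+p\kappa^1$, where $\kappa^0-(p-1)\delta$ is a $p$-restricted partition. Then $T$ is a summand of $T(\kappa^0)\otimes T(\kappa^1)^{[1]}$. So $hT$ is a summand of $hT(\kappa^0)\otimes T(\kappa^1)$, which gives (iii), for every simple $G_1$-module $L$.

Also $T/\soc T$ is a summand of $W\otimes T(\kappa^1)^{[1]}$, with $W$ from a finite list. Let $T'$ be $1$-deep, and suppose that one of $T$ and $T'$ is sufficiently deep. Then $W^*\otimes T(\kappa^1)^{*[1]}\otimes T'$ is tilting, by Lemma \ref{lem:deep}. Hence $\Ext^1_G(T/\soc T,T')=0$, and every $G$-map $\soc T\to\soc T'$ extends to $T\to T'$.

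It follows that $\soc T(\lambda)$ has a local endomorphism ring, and so has the stated form. Part (ii) follows as well. For (i), note that $\Hom_G(T(\lambda),T)\to\Hom_G(N,hT)$ is surjective. If $h(f)$ is split injective, then a retraction extends to a map $T\to T(\lambda)$ whose composite with $f$ is the identity on the socle. So $f$ is split injective.
\end{proof}

As $T(\lambda)$ does not lie in a Steinberg block, $L$ is not a Steinberg module times a power of the determinant.

\begin{lemma}\label{lem:nonzero}
Let $k\geq l\geq1$. If $\lambda$ is sufficiently spaced, $m\geq0$, and $n-pm$ is sufficiently large, then there is a $k$-ample $T$ with $m_\lambda(T\otimes V^{[l]}\otimes\bar V^{\otimes m})\neq0$.
\end{lemma}

\begin{proof}
Choose $\kappa\equiv\lambda$ modulo $p$, of bounded size, with $T(\kappa)$ $k$-ample. Then $\lambda=\kappa+(p^l,0,\ldots,0)+p\nu$ for a partition $\nu$ with distinct parts. The module $T(\kappa)\otimes V^{[l]}\otimes T(\nu)^{[1]}$ is tilting with highest weight $\lambda$, and $T(\nu)$ is a summand of $V^{\otimes|\nu|}$. Take $T:=T(\kappa)\otimes\bar V^{\otimes(|\nu|-m)}$.
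\end{proof}

Put $I^j:=\End_F(\St)^{\otimes(j+1)}$. With the alternating sums of insertions of the unit as differentials,
\[
0\to F\to I^0\to I^1\to\cdots
\]
is an exact sequence of $G$-modules, and the $I^j$ are $G_1$-injective. So $h(I^\bullet\otimes Y)$ computes $\Ext^*_{G_1}(L,Y)$. We always untwist these groups when regarding them as $G$-modules.

Let $n=a+pm$. By Lemmas \ref{lem:brauer} and \ref{lem:factor}, the algebra $A^{\Sy_a\times E_m}$ acts on
\[
M(T):=m_\lambda(T\otimes\bar V^{\otimes m})=m_N(hT\otimes V^{\otimes m}),
\]
naturally for $1$-deep polynomial $T$ of degree $a$.

\begin{prop}\label{prop:scalar}
There is $k_0=k_0(p,r)$ such that each $x\in A^{\Sy_a\times E_m}$ acts as one and the same scalar on $M(T)$ for all $k_0$-ample $T$ of degree $a$.
\end{prop}

\begin{proof}
We may suppose that $m\geq1$.

\medskip
\emph{Step 1.} By Lemma \ref{lem:factor}(ii), $x$ defines a natural endomorphism $\psi_U$ of $m_N(U\otimes V^{\otimes m})$, where $U$ runs over the summands of the modules $hT$ with $T$ sufficiently deep and polynomial of degree $a$. Every sufficiently ample $U$ of degree $(a-\deg L)/p$ is such a summand. Namely, the inclusion of $U$ in $h(I^0\otimes L)\otimes U=h(I^0\otimes L\otimes U^{[1]})$ splits, by Lemma \ref{lem:deep}.

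Fix one of the $m$ factors $V$. Let $W$ be a $G$-module of degree $0$. Call a $G$-map $f:V\to W\otimes V$ \emph{admissible} if applying $f$ to that factor intertwines $\psi_U$ and $\psi_{U\otimes W}$, for all sufficiently ample $U$ of the above degree. The bound may depend on $W$, but only finitely many $W$ will occur.

Composites of admissible maps are admissible. If an admissible map has image in $W'\otimes V$, for a submodule $W'\leq W$, then it is admissible as a map to $W'\otimes V$, because $U\otimes W'\to U\otimes W$ splits.

\medskip
\emph{Step 2.} Let $g$ be the $p$-cycle on the cell belonging to the fixed factor. Consider $z:=g-1$ on $V^{\otimes p}$. There is an exact sequence of $G$-modules
\begin{equation}\label{eq:four}
0\to\ker z^{p-1}/\im z\to V^{\otimes p}/\im z\xrightarrow{\ z^{p-1}\ }\ker z\to\ker z/\im z^{p-1}\to0.
\end{equation}
The last term is $\bar V$, and the inclusion $\ker z\subseteq\ker z^{p-1}$ identifies it with the first term. Put $\mathcal E:=\Ext^2_{G_1}(L,L)$. Tensoring \eqref{eq:four} with $L$ and composing the two connecting homomorphisms gives a $G$-map $\gamma:V\to\mathcal E\otimes V$. We claim that $\gamma$ is admissible.

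Let $Z$ be a term of \eqref{eq:four}, or $\im z^{p-1}$. In degrees at most $3$, consider the complex
\[
m_\lambda(I^\bullet\otimes L\otimes U^{[1]}\otimes Z\otimes\bar V^{\otimes(m-1)})
=m_N\bigl(h(I^\bullet\otimes L\otimes Z)\otimes U\otimes V^{\otimes(m-1)}\bigr).
\]
Since $x$ commutes with $z$, Lemma \ref{lem:brauer} shows that $x$ acts on these complexes. The action is compatible with the maps in \eqref{eq:four} and with the identification of its two ends. So $x$ commutes with the connecting homomorphisms.

For sufficiently ample $U$, the functor $m_N(-\otimes U\otimes V^{\otimes(m-1)})$ is exact on all the modules involved, by Lemma \ref{lem:deep}(i). Hence the composite connecting homomorphism is induced by $\gamma$. For $Z=\bar V$, naturality of $\psi$ shows that $x$ acts on $H^0$ as $\psi_U$ and on $H^2$ as $\psi_{U\otimes\mathcal E}$. This proves the claim.

\medskip
\emph{Step 3.} Regard $\gamma$ as an element of $\mathcal E\otimes\End_F(V)$, and let $\mathfrak s$ be the image of the corresponding $G$-map $\mathcal E^*\to\End_F(V)$. We show that $\mathfrak s$ contains an off-diagonal matrix unit.

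Let $\kappa$ be the highest weight of $L$. There is an $i$ with $d:=\kappa_i-\kappa_{i+1}+1<p$. Let $v_1,\ldots,v_r$ be the standard basis of $V$, let $y$ be the matrix unit taking $v_{i+1}$ to $v_i$, and let $B:=F[y]/(y^p)$, a subalgebra of the restricted enveloping algebra. We have
\[
y\cdot v_{i+1}^{\otimes p}=z^{p-1}(v_i\otimes v_{i+1}^{\otimes(p-1)}),\qquad
y^{p-1}\cdot(v_i\otimes v_{i+1}^{\otimes(p-1)})=-v_i^{\otimes p},
\]
and $y$ annihilates $v_j^{\otimes p}$ for $j\neq i+1$. So the class of \eqref{eq:four} in $\Ext^2_B(\bar V,\bar V)=\End_F(\bar V)$ is the matrix $\pm y$.

By Smith's theorem \cite[II.2.11]{Ja}, the weight spaces of $L$ on the $i$-th simple root string through $\kappa$ form a direct $B$-summand of dimension $d$. The trace on this summand is a $B$-map $\End_F(L)\to F$ taking the identity to $d\neq0$. Restriction to $B$ followed by this map is a linear form on $\mathcal E$ which takes $\gamma$ to $\pm dy$. Thus $y\in\mathfrak s$.

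Being a $G$-submodule, $\mathfrak s$ also contains the transpose of $y$. So the span of $\mathfrak s\cdot\mathfrak s$ contains all idempotents of rank one, and equals $\End_F(V)$. By Steps 1 and 2, the canonical map $V\to\mathfrak s^*\otimes V$ is admissible. Composing it with itself and passing to a submodule again, we find that the canonical map $V\to\End_F(V)^*\otimes V$ is admissible.

Now let $U=U'\otimes V$, with $U'$ sufficiently ample. Follow the last map by the action of $\End_F(V)^*\cong\End_F(V)$ on the factor $V$ of $U$. The composite is the transposition of that factor with the fixed one. Hence $\psi_U$ commutes with this transposition.

\medskip
\emph{Step 4.} Choose $k$ such that Step 3 applies to all $k$-ample $U'$. Let $U_0:=\St_k\otimes\det^k$, of degree $u_0$ say. Suppose that $U=U_0\otimes V^{\otimes s}$ with $s\geq u_0$. Then $\psi_U$ commutes with $\End_G(U)$. By Step 3 it also commutes with the group $\Sy_{s+m}$ permuting the factors $V$.

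These generate $\End_G(U\otimes V^{\otimes m})$. Indeed, $U_0$ is a summand of $V^{\otimes u_0}$, and every double coset of $\Sy_{s+m}$ in $\Sy_{u_0+s+m}$ meets $\Sy_{u_0+s}$. An endomorphism algebra acts on a multiplicity space as a full matrix algebra, so $\psi_U$ is a scalar.

Finally, let $T$ be sufficiently ample. Then $hT$ is a summand of a tensor product with $U_0$, so the evaluation map $U_0\otimes U_0^*\otimes hT\to hT$ splits. Moreover, $U_0^*\otimes hT$ is $1$-deep and polynomial, of some degree $s\geq u_0$ independent of $T$. Hence $hT$ is a summand of a direct sum of copies of $U_0\otimes V^{\otimes s}$, and the proposition follows by naturality.
\end{proof}

\begin{rem}\label{rem:chi}
Put $H_v:=\Sy_{c+pv}\times E_{w-v}$. By Lemma \ref{lem:nonzero} with $l=1$, there is $v_0=v_0(p,r)$ such that, for $v_0\leq v\leq w$, the spaces in Proposition \ref{prop:scalar} are not all zero. The scalars then define an algebra homomorphism
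\[
\chi:A^{H_v}\to F.
\]
It has the following properties.
\begin{enumerate}
\item[(a)] The homomorphisms for different $v$ are restrictions of one another, since Brauer quotients can be formed one cell at a time.
\item[(b)] $\chi$ is invariant under the normaliser of $E_{w-v}$ in the symmetric group on the last $w-v$ cells, since this normaliser acts on $M(T)$.
\item[(c)] $\chi$ vanishes on traces from subgroups not containing $E_{w-v}$, by \eqref{eq:zero}.
\end{enumerate}
A primitive idempotent on which $\chi$ is non-zero defines an indecomposable $FH_v$-summand of $D$. Its vertices are the minimal subgroups $R$ with $\chi(A_R^{H_v})\neq0$. By (c), they have the form $Q_v\times E_{w-v}$ with $Q_v\leq\Sy_{c+pv}$. In particular, $Q_w$ is a vertex of $D$. Since $e_w$ acts on $D(E_{w-v})$ as $e_v$ does, we have $\chi(e_v)=1$. So we may take $Q_v\leq P_{pv}$.
\end{rem}

\begin{prop}\label{prop:Qv}
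\begin{enumerate}
\item[(i)] Let $v_0\leq u\leq v\leq w$. A conjugate of $Q_v$ has a subgroup $R\leq\Sy_{c+pu}\times P_{p(v-u)}$ that contains $Q_u$ and projects onto the second factor. If $Q_u=P_{pu}$, then $R=P_{pu}\times P_{p(v-u)}$.
\item[(ii)] Given $l$, if $\lambda$ is sufficiently spaced and $v$ is sufficiently large, then $Q_v$ contains a conjugate of $P_{p^l}$.
\end{enumerate}
\end{prop}

\begin{proof}
For (i), put $S:=\Sy_{c+pu}$ and $P:=P_{p(v-u)}$, and suppress the factor $E_{w-v}$. By Mackey's formula, $\chi(\Tr_R^{S\times P}x)\neq0$ for some $x\in A^R$, where $R$ is the intersection of $S\times P$ with a conjugate of $Q_v$. By \eqref{eq:zero}, $R$ contains the $p$-cycles on the cells moved by $P$.

Let $\bar R$ be the projection of $R$ to $P$. By (b),
\[
\chi(\Tr_R^{S\times P}x)=|P:\bar R|\,\chi(\Tr_R^{S\times\bar R}x).
\]
So $\bar R=P$. Then the trace equals $\Tr_{R\cap S}^Sx$, and $R\cap S$ contains a conjugate of $Q_u$. Finally, $R$ moves at most $pv$ letters, so its projection to $S$ moves at most $pu$ letters. This gives the last assertion of (i).

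For (ii), let $x\in A^{H_v}_{Q_v\times E_{w-v}}$ satisfy $\chi(x)\neq0$. Take $T$ from Lemma \ref{lem:nonzero}, with $m=w-v$ and $k\geq k_0$. Then $x$ acts as a non-zero scalar on $M(T\otimes V^{\otimes p^l})$, whose Brauer quotient at $P_{p^l}$ is non-zero. So $x$ does not annihilate $D(P_{p^l}\times E_m)$, and \eqref{eq:zero} applies.
\end{proof}

Taking $u=v_0$ and $v=w$ in (i) proves the first assertion of Theorem \ref{thm:main}(ii).

\section{The case of at least two residues: the vertex}\label{sec:exact}

We now assume in addition that
\begin{equation}\label{eq:ext}
\Ext^j_{G_1}(L,V^{\otimes c})\neq0\quad\text{for some } j\geq0.
\end{equation}
By Proposition \ref{prop:ext}, this holds if $p$ is large for $r$. We take the least such $j$. It is bounded in terms of $p$ and $r$, since there are only finitely many pairs $(L,c)$.

So far, $\chi$ gives no control over traces on the first $v_0$ cells. We overcome this by comparing two disjoint choices for these cells. For an integer $u$, let $R_1$ be the union of the first $u$ cells, and $R_2$ that of the next $u$ cells. Let $\tau_1:=1$, and let $\tau_2$ interchange $R_1$ and $R_2$, preserving order. Let $E^{(i)}$ be generated by the $p$-cycles on the cells outside $R_i$. Put
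\[
\Gamma_i:=\Sy(R_i)\times E^{(i)},\qquad \Gamma:=\Sy(R_1)\times\Sy(R_2)\times E_{w-2u}.
\]

\begin{lemma}\label{lem:link}
For a suitable $u\geq v_0$, bounded in terms of $p$ and $r$, there are $A^{\Gamma_i}$-modules $M_i$, for $i=1,2$, with the following properties.
\begin{enumerate}
\item[(i)] If $x\in A^{\Gamma_i}$ annihilates $D(E^{(i)})$, then it annihilates $M_i$.
\item[(ii)] If $x\in A^{\Gamma_i}$ commutes with $\Sy(\Omega_0\cup R_i)$, then it acts on $M_i$ as $\chi(\tau_ix\tau_i^{-1})$.
\item[(iii)] As $A^\Gamma$-modules, $M_1$ and $M_2$ have a common non-zero direct summand.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a sufficiently ample indecomposable module $U$, and let $u$ be its degree. Then $U$ is a summand of $V^{\otimes u}$. The terms of $J^\bullet:=I^\bullet\otimes U^{[1]}$ in degrees at most $j+1$ are $k_0$-ample of degree $pu$. Place $J^\bullet$ in the tensor positions $R_i$, and define
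\[
M_i:=H^j\bigl(m_\lambda(V^{\otimes c}\otimes J^\bullet\otimes\bar V^{\otimes(w-u)})\bigr).
\]
Then (i) follows from Lemma \ref{lem:brauer}, and (ii) from Proposition \ref{prop:scalar}.

Let $W$ be the $G$-module in \eqref{eq:ext}. By Lemma \ref{lem:deep}(i), we have $M_i=m_N(W\otimes U\otimes V^{\otimes(w-u)})$. Projecting $V^{\otimes u}$ onto $U$ in the positions $R_{3-i}$ gives an $A^\Gamma$-summand $M_i'$ of $M_i$, with underlying space
\[
m_N(W\otimes U\otimes U\otimes V^{\otimes(w-2u)}).
\]
This space is non-zero. Indeed, let $T(\kappa)$ be a summand of the tilting module $W\otimes U\otimes U$, and write $N=T(\nu)$. As $\lambda$ is sufficiently spaced, $\nu-\kappa$ is a partition with distinct parts, and by degrees its size is $w-2u$. Now $N$ is a summand of $T(\kappa)\otimes T(\nu-\kappa)$.

To compare the two actions, consider the double complex
\[
m_\lambda(V^{\otimes c}\otimes J^\bullet\otimes J^\bullet\otimes\bar V^{\otimes(w-2u)})
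\]
in total degrees at most $j+1$. The algebra $A^\Gamma$ acts on it. The inclusion $\iota:U^{[1]}\to J^0$, in either position, induces an isomorphism from $M_i'$ to its $j$-th cohomology, because $I^\bullet$ and $I^\bullet\otimes I^\bullet$ are both $G_1$-injective resolutions of $F$. It remains to see that the maps induced by $\iota$ commute with $A^\Gamma$.

Let $Y$ be the submodule of $\Sy_p^u$-fixed points in $V^{\otimes pu}$. It maps onto $\bar V^{\otimes u}$, and so onto $U^{[1]}$. The symmetric tensors form the Weyl submodule of $V^{\otimes p}$ generated by its highest weight vector. Hence $V^{\otimes pu}/Y$ has a Weyl filtration. Since $J^0$ is tilting, the composite $Y\to U^{[1]}\to J^0$ extends to a map $V^{\otimes pu}\to J^0$. This is a map in $\add V^{\otimes pu}$, so the map it induces commutes with $A^\Gamma$.

By Lemma \ref{lem:brauer}, the maps induced by $Y\to V^{\otimes pu}$ and $Y\to U^{[1]}$ also commute with $A^\Gamma$, and the latter is surjective. This proves (iii).
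\end{proof}

\begin{prop}\label{prop:binom}
Let $0\leq b\leq v-2u$ and $v\leq w$. If $p\mid\binom vb$, then $Q_v$ lies in no conjugate of $\Sy_{pb}\times\Sy_{p(v-b)}$.
\end{prop}

\begin{proof}
Let $x\in A^{H_v}$ be the trace of an element fixed by $\Sy_{pb}\times\Sy_{p(v-b)}\times E_{w-v}$. We have to show that $\chi(x)=0$. Write
\[
x=\sum_B\varphi_B,\qquad\varphi_B=\sum_\Sigma\varphi_{B,\Sigma}.
\]
Here $B$ runs over the $pb$-subsets of the first $c+pv$ letters, $\Sigma$ runs over the $c$-tuples of distinct such letters outside $B$, and the $\varphi_{B,\Sigma}$ are the conjugates of the given element. If $B$ is a union of cells outside $R_1$, then $\xi:=\chi(\varphi_B)$ is defined, and it is independent of $B$.

For a union $\Delta$ of $b-i$ of the first $v$ cells outside $R_1$, let $x_\Delta$ be the sum of the $\varphi_B$ with $B\setminus(\Omega_0\cup R_1)=\Delta$. Then $x_\Delta\in A^{H_u}$. By Remark \ref{rem:chi}, $\xi_i:=\chi(x_\Delta)$ depends only on $i$, and
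\[
\chi(x)=\sum_i\binom{v-u}{b-i}\xi_i.
\]

To compute $\xi_i$, choose $\Delta$ disjoint from $R_2$. Write $x_\Delta=x'+x''$, where $x'$ collects the terms with $B\cap\Omega_0=\emptyset$. Both $x'$ and $x''$ lie in $A^\Gamma$. Let $M_0$ be the common summand of Lemma \ref{lem:link}(iii). Then $x_\Delta$ acts on $M_1$, and hence on $M_0$, as $\xi_i$.

In every term of $x''$ the set $B$ meets $\Omega_0$, so $\Sigma$ contains a letter outside $\Omega_0$. Thus $x''$ is a sum of traces to $\Gamma$ from subgroups that fix a letter outside $\Omega_0$. By \eqref{eq:zero}, such a trace annihilates $M_2$ if this letter lies in $R_1$, and annihilates $M_1$ otherwise. So $x''$ annihilates $M_0$.

We evaluate $x'$ on $M_2$. The terms for which $B\cap R_1$ is not a union of cells add up to traces that annihilate $D(E^{(2)})$. Each of the other $\binom ui$ terms $\varphi_B$ commutes with $\Sy(\Omega_0\cup R_2)$, and so acts as $\xi$. Hence $\xi_i=\binom ui\xi$, and Vandermonde's identity gives $\chi(x)=\binom vb\xi=0$.
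\end{proof}

\begin{prop}
The group $P_{pw}$ is a vertex of $D$.
\end{prop}

\begin{proof}
Choose $l$ with $p^{l-1}\geq v_0$. Then choose a power $v=p^k$ with $k\geq l$ and $v\geq4u$, large enough for Proposition \ref{prop:Qv}(ii). These choices depend only on $p$ and $r$, so we may assume that $v\leq w$. We first show that $Q_v=P_{pv}$.

For $1\leq i\leq k+1$, let $\theta_i:P_{pv}\to\mathbb Z/p$ be the homomorphism that adds up the cyclic shifts at the nodes of the tree whose branches have size $p^i$. These homomorphisms form a basis of $\Hom(P_{pv},\mathbb Z/p)$. If $Q_v\neq P_{pv}$, then $Q_v$ lies in the kernel of some $\theta=\sum_it_i\theta_i\neq0$. Let $i$ be minimal with $t_i\neq0$.

Suppose that $i\leq k$. Then $Q_v$ contains an element $g$ that has a cycle of length $p^i$ and moves fewer than $2p^i$ letters. For $i\leq l$ this follows from Proposition \ref{prop:Qv}(ii). For $i>l$, lift a $p^i$-cycle of $P_{pv-p^l}$ by Proposition \ref{prop:Qv}(i); the lift moves at most $p^l$ further letters.

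Such an element stabilises every branch of size $p^i$, and has a non-zero shift at exactly one of them. So $\theta_i(g)\neq0$ and $\theta_{i'}(g)=0$ for $i'>i$, which contradicts $\theta(g)=0$.

Hence $i=k+1$, and $Q_v$ stabilises a branch consisting of $v/p$ cells. This contradicts Proposition \ref{prop:binom}. So $Q_v=P_{pv}$.

By Proposition \ref{prop:Qv}(i), $Q_w$ now contains a conjugate of $P_{pv}\times P_{p(w-v)}$. As $w/2\leq w-2u$, Lemma \ref{lem:sylow} and Proposition \ref{prop:binom} give $Q_w=P_{pw}$.
\end{proof}

Together with Proposition \ref{prop:ext}, this proves Theorem \ref{thm:main}(ii).

\section{The case of equal residues}\label{sec:st}

Let $p$ and $r$ be arbitrary, and let $\lambda=\rho+p\mu$, where $\rho=(p-1)\delta+(d^r)$ and $\mu$ is $p$-regular. Define $h$ as in Lemma \ref{lem:factor}, with $L:=T(\rho)=\St\otimes\det^d$. By Remark \ref{rem:tilt}, $h$ preserves tilting modules, $L\otimes(hZ)^{[1]}$ is a natural direct summand of $Z$, and $m_\lambda=m_\mu\circ h$.

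We have $e_0D=S^\rho\boxtimes D'$, where $D':=m_\lambda(L\otimes V^{\otimes pw})$. Lemma \ref{lem:brauer} gives an isomorphism of $F\Sy_w$-modules
\begin{equation}\label{eq:st}
D'(E_w)=m_\lambda(L\otimes\bar V^{\otimes w})\cong D^\mu.
\end{equation}

\begin{lemma}\label{lem:extend}
Each $\psi\in\End_{F\Sy_\alpha}(D^\mu)$ extends to a natural endomorphism of $m_\mu(T_1\otimes T_2\otimes\cdots)$, where $T_i$ runs over the polynomial tilting modules of degree $\alpha_i$.
\end{lemma}

\begin{proof}
By \cite{Do}, a polynomial tilting module of degree $a$ is a summand of a direct sum of tensor products $\Lambda^\gamma$ of exterior powers of $V$. The signed sum $s_\gamma$ over $\Sy_\gamma$ factors as $V^{\otimes a}\twoheadrightarrow\Lambda^\gamma\hookrightarrow V^{\otimes a}$. Every map $V^{\otimes a}\to\Lambda^\gamma$ lifts along the surjection, and every map $\Lambda^\gamma\to V^{\otimes a}$ extends along the injection. This is clear for $r\geq a$, where $V^{\otimes a}$ is projective and injective among polynomial modules. It follows in general because truncation to smaller rank is surjective on maps between tilting modules \cite[Sec.~1]{Do}.

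Since $T(\mu)$ is a summand of $V^{\otimes w}$, we deduce that $m_\mu(\Lambda^\gamma)=s_\gamma D^\mu$ for compositions $\gamma$ of $w$. If $\gamma$ refines $\alpha$, then $\psi$ acts on this space. Maps between the exterior products in each factor lift to endomorphisms of $V^{\otimes\alpha_i}$, and so commute with $\psi$.
\end{proof}

\begin{prop}
If $R$ is a vertex of $D^\mu$, then a vertex of $D$ contains $E_w\rtimes R$. If $D^\mu$ is relatively $\Sy_\alpha$-projective, then $D$ is relatively $\Sy_{p\alpha}$-projective.
\end{prop}

\begin{proof}
Write the identity of $D$ as a trace from a vertex $Q$. Apply Mackey's formula for $E_w\rtimes\Sy_w$, and pass to $D(E_w)$. The identity of $D(E_w)$ becomes a sum of traces from groups $(Q^g\cap(E_w\rtimes\Sy_w))/E_w$ with $E_w\leq Q^g$. By \eqref{eq:st}, one of these groups contains a vertex of $D^\mu$. This is the first assertion.

For the second, let $\Tr_{\Sy_\alpha}^{\Sy_w}(\psi)=1$ on $D^\mu$. Put $Z^\flat:=h(L\otimes Z)$. Splitting off one factor at a time shows that $L\otimes(\bigotimes_iZ_i^\flat)^{[1]}$ is a natural direct summand of $L\otimes\bigotimes_iZ_i$. So $m_\mu(\bigotimes_iZ_i^\flat)$ is a natural direct summand of $m_\lambda(L\otimes\bigotimes_iZ_i)$.

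Suppose that $Z_i$ is polynomial of degree $p\alpha_i$, and that $L\otimes Z_i$ is tilting. Then $Z_i^\flat$ is a polynomial tilting module of degree $\alpha_i$. By Lemma \ref{lem:extend} we obtain a natural endomorphism $\varphi$ of $m_\lambda(L\otimes\bigotimes_iZ_i)$, which is $\psi$ on this summand and zero on its complement.

By the proof of Lemma \ref{lem:brauer}, we may take for $Z_i$ the module $V^{\otimes p\alpha_i}$, or its fixed points under the $p$-cycles on the cells, or its Brauer quotient $\bar V^{\otimes\alpha_i}$. In the last case the complement is zero. By naturality, $\varphi$ is therefore an $F\Sy_{p\alpha}$-endomorphism of $D'$ which induces $\psi$ on \eqref{eq:st}.

Let $x\in A^{\Sy_c\times\Sy_{p\alpha}}$ be $1\otimes\varphi$ on $e_0D$, and zero on $(1-e_0)D$. Since $S^\rho$ is projective, $x$ is a trace from $\Sy_{p\alpha}$. By Mackey's formula and \eqref{eq:zero}, the scalar $\Tr_{\Sy_c\times\Sy_{p\alpha}}^{\Sy_n}(x)$ acts on $S^\rho\boxtimes D^\mu$ as $1\otimes\Tr_{\Sy_\alpha}^{\Sy_w}(\psi)=1$. So the identity of $D$ is a trace from $\Sy_{p\alpha}$.
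\end{proof}

If $R$ is a Sylow subgroup of $\Sy_\alpha$, then $E_w\rtimes R$ is one of $\Sy_{p\alpha}$. This proves Theorem \ref{thm:main}(iii).

\section{Appendix}\label{sec:app}

We verify \eqref{eq:ext}. The sign argument below is that of Drupieski, Nakano and Parshall \cite{DNP}, who used it to compute support varieties.

\begin{prop}\label{prop:ext}
Let $p$ be large for $r$, and let $L$ be as in Lemma \ref{lem:factor}. Then $\Ext^*_{G_1}(L,T(\rho))\neq0$. In particular, \eqref{eq:ext} holds.
\end{prop}

\begin{proof}
Let $\kappa$ be the highest weight of $L$. Put $a_\beta:=\sum_{\sigma\in\Sy_r}\sgn(\sigma)t^{\sigma\beta}$, a Laurent polynomial in $t_1,\ldots,t_r$, and write
\[
f:=a_\delta\ch L=\sum_\nu c_\nu a_{\nu+\delta}.
\]
By linkage, every $\nu$ occurring here has the same multiset of residues as $\rho$. Lusztig's formula and the positivity of parabolic Kazhdan--Lusztig polynomials give
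\[
(-1)^{\ell(\kappa)-\ell(\nu)}c_\nu\geq0,
\]
with $\ell$ given by the formula in Remark \ref{rem:tate}(b); see \cite[Prop.~3.1, Sec.~4]{DNP}. The length used there is $\sum_{i<j}\lceil(\beta_i-\beta_j)/p\rceil$, where $\beta=\nu+\delta$, and it differs from $\ell(\nu)$ by a constant.

Let $y\in\{0,\ldots,p-1\}^r$ list the residues in increasing order. Let $W_0=\prod_i\Sy_{r_i}$ be its stabiliser, and let $\eta$ be the concatenation of the tuples $(r_i-1,\ldots,0)$. Then $y+p\eta$ is a rearrangement of $\rho+\delta$.

Write the part of $f$ with exponents congruent to $y$ modulo $p$ as $t^yg(t^p)$. Then $g$ is $W_0$-antisymmetric, so $g=\Delta_0b$, where $\Delta_0:=\sum_{\sigma\in W_0}\sgn(\sigma)t^{\sigma\eta}$. More precisely,
\[
b=\sum_\nu c_\nu\varepsilon_\nu b_\nu.
\]
Here $b_\nu$ is a Weyl character of $\prod_i\mathrm{GL}_{r_i}$, and $\varepsilon_\nu$ is the sign of the shortest permutation that sorts the residues of $\nu$. Modulo $2$, the number $\ell(\nu)$ equals $(r-1)\sum_i\lfloor\beta_i/p\rfloor$ plus the number of increasing pairs of residues. The first term does not depend on $\nu$, so $\varepsilon_\nu(-1)^{\ell(\nu)}$ is constant. Hence all terms of $b(1)$ have the same sign, and $b(1)\neq0$.

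Suppose that $\Ext^*_{G_1}(L,T(\rho))=0$. Then $\Ext^*_G(L\otimes U^{[1]},T(\rho))=0$ for all $G$-modules $U$. Since $\rho$ is a core, $T(\rho)$ is the dual Weyl module of highest weight $\rho$. Taking Euler characteristics, we see that $t^{y+p\eta}$ has coefficient zero in $f(t)\phi(t^p)$, for every symmetric Laurent polynomial $\phi$. That is, $t^{-\eta}\Delta_0b\phi$ has constant term zero.

Averaging over $W_0$ shows that $|\Delta_0|^2b\phi$ has integral zero over the compact torus. As this holds for all symmetric $\phi$,
\[
\sum_{\sigma\in\Sy_r}\sigma(|\Delta_0|^2b)=0
\]
on that torus. But at a point close to $1$ with distinct coordinates, the real part of every summand is non-zero and has the sign of $b(1)$. This is a contradiction. Finally, $T(\rho)$ is a summand of $V^{\otimes c}$, so \eqref{eq:ext} follows.
\end{proof}

\end{document}
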